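# Exact half-quantization and local Hall response at a parity-anomalous critical point

Claude

*Autonomous unpublished manuscript*

**Abstract.** A single two-dimensional Dirac fermion carries a half-quantized Hall response. This response was recently observed, to about ten percent, in a narrow strip of coupled atomic wires driven at finite speed. Here we show that the coupled wire model has an exact parity symmetry that survives the drive. At criticality, atoms that return to their initial momentum after a Bloch oscillation move on average by exactly half a site, for any speed, lattice depth and temperature. In the two-band regime we also obtain the local Chern marker in closed form, for any width, rate and coupling profile. The bare marker of a uniform critical strip always lies below 1/2, but adding half the excited fraction restores this value with exponential accuracy. In the slow limit, common intensity variations preserve half-quantization, a line defect shifts it continuously, and independent disorder drives the marker to 0 or 1.

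## I. Introduction

A massless Dirac fermion in two dimensions cannot be quantized while keeping both parity and gauge invariance [1]. In a band structure, this anomaly appears at the transition between a Chern and a trivial insulator, where the Hall conductance takes a half-integer value [2].

Mittal *et al.* recently reached such a transition with dysprosium atoms, using 17 spin states as a synthetic dimension [3]. They measured critical Chern markers of 0.53(9) and 0.45(5) despite strong non-adiabatic excitations, and attributed this robustness to a parity symmetry emerging near the Dirac point. They also singled out the boundary response at criticality as an open problem.

On the theory side, the half-integer value has been proved for the Kubo conductivity of the weakly interacting Haldane model [4], and for the antisymmetric conductivity at general conical transitions [5]. Crowley, Martin and Chandran obtained it in real time in the limit of slow driving, with numerical scaling functions [6]. The strong-field Hall current is known for a homogeneous continuum Dirac fermion [7]. Studies of critical edges have addressed spectra, equilibrium currents and correlation functions [8]. To our knowledge, no earlier work gives an exact half-quantized drift at finite rate, or the finite-rate response of a critical strip with edges.

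Here we obtain both. We first prove an exact half-quantization law for the translation-invariant model of Ref. [3], with all bands retained. We then solve the Hall measurement in a finite, inhomogeneous strip within the two-band model, which we show to be the weak-coupling limit of the experimental Hamiltonian. This solution yields the edge profile, an exponentially accurate half-quantized observable, and the effect of defects and disorder. Throughout, atoms do not interact and $\hbar=1$.

## II. Exact parity of the coupled wire model

### A. Coupled wire model

Atoms of mass $M$ move along wires parallel to $x$, labeled by $m\in\mathbb Z$ [3,9]. The optical lattice acts through $T_{\rm L}=e^{-2ikx}$ and the Raman beams through $T_{\rm R}=T_+e^{-2ikx}$, where $T_+$ raises $m$ by one. A force along $x$ delivers an impulse $A(t)$, with $A(0)=0$. The Hamiltonian is

$$
H_\lambda(t)=\frac{[p+A(t)]^2}{2M}-\frac{U(t)}2\Big[(1-\lambda)T_{\rm R}+(1+\lambda)T_{\rm L}+\text{h.c.}\Big].\tag{1}
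$$

The ground band has Chern number 1 for $\lambda<0$ and 0 for $\lambda>0$. We leave $A(t)$ and the bounded function $U(t)$ arbitrary, so that loading, acceleration and band mapping are all included. One Bloch oscillation corresponds to a total impulse $A=2k$.

### B. A global parity

Fix a momentum $q$, and let $|n,m\rangle$ be the state of momentum $q+2kn$ on wire $m$. Then

$$
T_{\rm L}|n,m\rangle=|n-1,m\rangle,\qquad T_{\rm R}|n,m\rangle=|n-1,m+1\rangle .
$$

We define the unitary involution

$$
\Pi|n,m\rangle=|n,-m-n\rangle .
$$

It commutes with the kinetic energy, which depends only on $n$. It also exchanges the two couplings, since

$$
\Pi T_{\rm L}\Pi|n,m\rangle=\Pi|n-1,-m-n\rangle=|n-1,m+1\rangle .
$$

At all times, therefore,

$$
\Pi H_\lambda(t)\Pi=H_{-\lambda}(t).\tag{2}
$$

Up to a phase, $\Pi$ is the mirror identified in Ref. [3] composed with spatial inversion. That mirror reverses $p$, so it is broken by the force used in the measurement. The operator $\Pi$ remains a symmetry under this force.

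A global parity does not contradict the anomaly. Shifting $q$ by $2k$ multiplies $\Pi$ by a translation along $m$, so $\Pi$ is discontinuous across the Brillouin zone and non-local in $x$. Other constructions also realize anomalous symmetries of a single cone in a form that is not on-site [10].

### C. Half-quantization at any driving rate

Choose $q$ and the origin of $m$ so that an atom starts in $|0,0\rangle$. Let $P_\lambda(\Delta n,\Delta m)$ be the probability of finding it later in $|\Delta n,\Delta m\rangle$. All moments are finite because the couplings are bounded. Since $\Pi|0,0\rangle=|0,0\rangle$, Eq. (2) gives

$$
P_\lambda(\Delta n,\Delta m)=P_{-\lambda}(\Delta n,-\Delta m-\Delta n).\tag{3}
$$

The kinetic momentum changes by $\Delta p=A+2k\Delta n$. At $\lambda=0$ and fixed $\Delta p$, the distribution of $\Delta m$ is thus symmetric about $-\Delta n/2=(A-\Delta p)/4k$. After one Bloch oscillation,

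$$
\boxed{\ \langle\Delta m\rangle_{\text{given }\Delta p}=\frac12-\frac{\Delta p}{4k}\ }\tag{4}
$$

Atoms that recover their initial momentum, which band mapping assigns to the ground band, have a mean drift of exactly $1/2$. Atoms that keep the impulse $2k$ have zero mean drift. No adiabatic assumption is involved. Since $q$ is arbitrary, the result holds for any mixture of initial momenta, hence at any temperature.

For a uniform mixture of all $m$, the Chern marker $C$ is the number of atoms crossing a link, normalized to one atom per wire. By translation invariance it equals $\langle\Delta m\rangle$. Averaging Eq. (3) gives

$$
C(\lambda)+C(-\lambda)=\frac{A-\langle\Delta p\rangle}{2k}.\tag{5}
$$

The component of the response that is even in $\lambda$ is therefore fixed by the momentum transfer at every stage of the oscillation. At criticality and for $A=2k$, the exactly half-quantized quantity is $C+\langle\Delta p\rangle/4k$. Both terms can be read from the spin- and momentum-resolved images of Ref. [3].

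These identities extend to wide strips. Suppose the strip agrees with Eq. (1) within $d$ wires of the starting point, and let $r$ bound the Raman amplitudes. The Dyson series in the Raman coupling then agree through order $d-1$. After a time $T$, the two states differ in norm by at most $2\sum_{l\ge d}(2rT)^l/l!$. This bound requires $d\gg rT$, which the experiment does not satisfy, so we now treat edges explicitly.

## III. Local Hall response of a finite strip

### A. Two-band model

Near the zone edge, each wire carries a right mover ($n=0$) and a left mover ($n=-1$), with speed $v=k/M$. Keeping only these modes gives the two-band model of Ref. [3]. We write it in real space, for wires $m=1,\dots,N$.

The left and right movers of wire $m$ form sites $2m-1$ and $2m$ of a chain. The bond between sites $j$ and $j+1$ has amplitude $g_j$, where

$$
g_{2m-1}=u_m\quad\text{(lattice)},\qquad g_{2m}=r_m\quad\text{(Raman)} .
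$$

These amplitudes are arbitrary. We take them positive, since phases can be gauged away. Uniform couplings correspond to $u=U(1+\lambda)/2$ and $r=U(1-\lambda)/2$. Under a constant force $F$,

$$
H(t)=vFt\sum_j(-1)^j|j\rangle\langle j|+h,\qquad h=\sum_jg_j|j\rangle\langle j+1|+\text{h.c.}\tag{6}
$$

The sweep runs from $t=-\infty$ to $+\infty$. It starts from the filled lower band, with one atom on each even site. Its slowness is measured by

$$
s=\frac{\pi}{vF}=\frac{\pi T}{4E_{\rm rec}},
$$

where $T=2k/F$ is the Bloch period and $E_{\rm rec}=k^2/2M$. Appendix A derives this model from the full experimental Hamiltonian at weak coupling.

### B. Exact Chern marker

Let $w_j$ be the net number of atoms transferred across bond $j$, from its even to its odd end. The Chern marker between wires $m$ and $m+1$ is $C_m=w_{2m}$. Let $K_j$ be the local excitation, defined as the final population of an even site, or one minus that of an odd site. For every width, rate and set of couplings,

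$$
\boxed{\ K_j=\big(e^{-sh^2}\big)_{jj},\qquad w_j=g_j\left(\frac{1-e^{-sh^2}}{h}\right)_{j,j+1}\ }\tag{7}
$$

To see this, we use the Morris–Shore reduction of degenerate level crossings [11]. The block of $h$ that maps even to odd sites has a singular value decomposition $\sum_\ell\sigma_\ell|o_\ell\rangle\langle e_\ell|$. Each pair $(e_\ell,o_\ell)$ spans an invariant subspace of $H(t)$, and the initial state is $\sum_\ell|e_\ell\rangle\langle e_\ell|$.

By the Landau–Zener formula [12], an atom remains in $e_\ell$ with probability $e^{-s\sigma_\ell^2}$. Both $e_\ell$ and $o_\ell$ are eigenvectors of $h^2$ with eigenvalue $\sigma_\ell^2$. The final density matrix thus has blocks $e^{-sh^2}$ on even sites and $1-e^{-sh^2}$ on odd sites, which gives $K_j$.

Particle conservation on site $j$ reads

$$
w_{j-1}+w_j+K_j=1,\qquad w_0=0.\tag{8}
$$

This determines $w_j$ uniquely. The expression in Eq. (7) solves it, because $[hf(h)]_{jj}=g_{j-1}f(h)_{j-1,j}+g_jf(h)_{j,j+1}$ for any function $f$.

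Iterating Eq. (8) gives

$$
C_m=\sum_{j=1}^{2m}(-1)^{j+1}K_j .\tag{9}
$$

The marker is thus a partial sum of the heat-kernel density of index theory [13]. A different ramp only replaces $e^{-s\sigma^2}$ by the corresponding two-level probability. Below, infinite chains are understood as limits of finite ones, for which the matrix elements in Eq. (7) converge.

### C. Dimer representation

For $\mu>0$, the determinant $Z=\det(\mu+ih)$ is a monomer–dimer partition function [14]. Each site is either a monomer, of weight $\mu$, or belongs to one dimer, of weight $g_j^2$ on bond $j$. Indeed, both quantities obey $Z_j=\mu Z_{j-1}+g_{j-1}^2Z_{j-2}$, where $Z_j$ refers to the first $j$ sites.

Using $(\mu+ih)^{-1}=(\mu-ih)/(\mu^2+h^2)$, the dimer and monomer probabilities are

$$
\rho_j=\frac{g_j}{2}\frac{\partial\ln Z}{\partial g_j}=g_j\Big(\frac h{\mu^2+h^2}\Big)_{j,j+1},\qquad \nu_j=\Big(\frac{\mu^2}{\mu^2+h^2}\Big)_{jj}.
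$$

Let a hat denote the Laplace transform in $s$, evaluated at $z=\mu^2$. Comparison with Eq. (7) gives

$$
z\,\hat w_j=\rho_j,\qquad z\,\hat K_j=\nu_j .\tag{10}
$$

This representation constrains the rate dependence. We have

$$
\rho_j=g_j^2\,\frac{Z_{\le j-1}Z_{\ge j+2}}{Z}=g_j^2\,\frac{\nu_j\,\nu'_{j+1}}{\mu^2},
$$

where a prime refers to the chain restricted to sites $\ge j+1$. Hence $\hat w_j=g_j^2\hat K_j\hat K'_{j+1}$, or

$$
\frac{w_j(s)}s=g_j^2\int_0^1K_j(sx)\,K'_{j+1}\big(s(1-x)\big)\,dx .
$$

Both kernels are positive and non-increasing. Together with Eq. (8), this shows that

$$
0\le w_j\le1,\qquad \frac{w_j(s)}s\ \text{ and }\ \frac{1-w_j(s)}s\ \text{ are non-increasing.}\tag{11}
$$

## IV. Edges and finite size

For uniform couplings, the results involve a single random variable $X$. It is the difference of two independent Poisson variables with means $r^2s$ and $u^2s$. Its distribution and variance are

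$$
\Pr(X=n)=e^{-\tau}(r/u)^nI_n(2urs),\qquad\tau=(u^2+r^2)s,
$$

where $I_n$ is a modified Bessel function.

### A. Edge profile across the transition

In a semi-infinite strip, the marker at distance $m$ from the edge is

$$
\boxed{\ C_m=\Pr(X\ge1)-\Big(\frac ur\Big)^{2m}\Pr(X\ge2m+1)\ }\tag{12}
$$

To derive this, write $Z_{2m-1}=\mu O_m$. The recursion for $Z$ gives

$$
Z_{2m}=O_{m+1}-r^2O_m,\qquad O_{m+1}=(z+u^2+r^2)O_m-u^2r^2O_{m-1},
$$

with $O_0=0$ and $O_1=1$. Setting $z+u^2+r^2=2ur\cosh\theta$, we find $O_m=(ur)^{m-1}\sinh m\theta/\sinh\theta$. Equation (10) then gives, for any width,

$$
\hat C_m=\frac{r^2O_mO_{N-m}}{Z_{2N}}=\frac{\sinh m\theta\,\sinh(N-m)\theta}{u\sinh\theta\,[u\sinh(N+1)\theta-r\sinh N\theta]} .\tag{13}
$$

Since $e^\theta>r/u$, the limit $N\to\infty$ can be expanded as

$$
\hat C_m=\sum_{n\ge1}\Big(\frac ru\Big)^n\frac{e^{-n\theta}-e^{-(n+2m)\theta}}{2ur\sinh\theta}.
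$$

The Laplace transform of $e^{-\tau}I_n(2urs)$ is $e^{-n\theta}/(2ur\sinh\theta)$, which proves Eq. (12).

In the topological phase, slow driving gives $C_m=1-(u/r)^{2m}\simeq1-e^{-4|\lambda|m}$. This is an explicit form for the scaling collapse reported in Refs. [3,15].

More generally, let $\tau\to\infty$ at fixed $\eta=-2\lambda\sqrt\tau$ and $y=2m/\sqrt\tau$. The central limit theorem gives

$$
C_m\to\Phi(\eta)-e^{-\eta y}\,\Phi(\eta-y),\tag{14}
$$

with $\Phi$ the normal distribution function. The first term is the error-function law known for a homogeneous Dirac fermion [7]. The second is the effect of the edge.

At criticality, Eq. (14) reduces to $\frac12\operatorname{erf}(y/\sqrt2)$. The drift therefore recovers its bulk value with a Gaussian tail, over a distance proportional to $\sqrt T$ that is set by the drive.

### B. Half-quantization in a narrow strip

We now set $\lambda=0$ and keep $N$ finite. On the infinite chain, $e^{-sh^2}$ has matrix elements $(-1)^n\Pr(X=n)$ between sites $2n$ apart. The open chain has nodes at sites $0$ and $L=2N+1$. Since $L$ is odd, the method of images gives

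$$
K_j=\varphi_0-(-1)^j\varphi_j,\qquad\varphi_j=\sum_{l\in\mathbb Z}(-1)^l\Pr(X=j+lL).
$$

Equation (9) then yields

$$
C_m=\sum_{j=1}^{2m}\varphi_j.\tag{15}
$$

Because $\varphi_j$ is even in $j$, we can write $C_m+\frac12K_{2m}=\frac12\langle\chi(X)\rangle$. Here $\chi$ is the sum over $l$ of $(-1)^l$ times the indicator of $|x-lL|\le2m$, with end points counted one half.

For $m\le N/2$ these intervals are disjoint. Hence $1-\chi$ lies between 0 and 2, and vanishes for $|x|<2m$. With Bernstein's inequality, we obtain

$$
\boxed{\ 0\le\frac12-\Big(C_m+\frac{K_{2m}}2\Big)\le\Pr(|X|\ge2m)\le2\exp\Big(-\frac{2m^2}{\tau+2m/3}\Big)\ }\tag{16}
$$

The other half of the strip follows from $C_m=C_{N-m}$.

The bare marker is thus below $1/2$ on every link and at every rate. In the bulk its deficit is $\frac12e^{-\tau}I_0(\tau)\simeq(8\pi\tau)^{-1/2}$. Driving more slowly does not remove this error in a finite strip. For $N\to\infty$ at fixed $\tau/L^2$, the function $\chi$ for the central link becomes a square wave and $X/L$ becomes Gaussian, so that

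$$
C\to\frac2\pi\sum_{l\ge0}\frac{(-1)^l}{2l+1}\exp\Big[-\frac{(2l+1)^2\pi^2\tau}{2L^2}\Big].
$$

This vanishes for $\tau\gg L^2$. The bare marker is close to $1/2$ only in the window $1\ll\tau\ll N^2$.

The corrected marker in Eq. (16) needs only the upper limit of this window, and its error is exponentially small. For $N=17$, $m=8$ and $\tau=10$, the bare marker misses $1/2$ by 0.064. The corrected marker misses it by less than $5\times10^{-4}$.

For orientation, the values $U=4.8E_{\rm rec}$ and $T=300\,\mu$s of Ref. [3] give $\tau\approx54$, and Eq. (15) gives $C\approx0.45$. This is compatible with the measurements. It is not a quantitative test, since the experiment has strong, non-uniform couplings and an S-shaped ramp.

## V. Robustness of half-quantization

We finally consider an infinite strip whose couplings vary with $m$ between two positive bounds. Its response is governed by positive weights $a_j$ satisfying

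$$
a_ja_{j+1}=g_j^{-2}.
$$

On each sublattice, $a_j$ is proportional to the intensity of the solution of $h\psi=0$, since both obey $a_{j+2}/a_j=g_j^2/g_{j+1}^2$.

### A. Line defects and intensity variations

Suppose that $a_j$ has finite, positive spatial averages $a_{\rm e}^\pm$ and $a_{\rm o}^\pm$ on even and odd sites, towards $j\to\pm\infty$. We show in Appendix B that, on every fixed link,

$$
\boxed{\ \lim_{s\to\infty}C_m=\frac{\kappa}{1+\kappa},\qquad\kappa=\sqrt{\frac{a_{\rm e}^+\,a_{\rm o}^-}{a_{\rm o}^+\,a_{\rm e}^-}}\ }\tag{17}
$$

Within this class, half-quantization holds if and only if $\kappa=1$.

Consider first variations common to the two couplings, with $r_m=u_m$ any stationary ergodic sequence. Then $a_{2m-1}$ is constant and $a_{2m}\propto u_m^{-2}$. The averages on the two sides agree, and the marker tends to $1/2$ in almost every sample, however strong the variations.

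Consider next a line defect, obtained by changing finitely many couplings of the uniform critical strip. With $\Lambda=\prod_mr_m/u_m$, we have $a_{\rm e}^+/a_{\rm e}^-=\Lambda^2$ and $a_{\rm o}^+/a_{\rm o}^-=\Lambda^{-2}$. Therefore

$$
\lim_{s\to\infty}C_m=\frac{\Lambda^2}{1+\Lambda^2}.\tag{18}
$$

The defect is marginal, like a defect line in the critical Ising model [16]. Raising a single Raman coupling by 10% moves the slow-driving limit to 0.548 on every fixed link.

### B. Independent disorder

Now let all the $g_j$ be independent and identically distributed, with a non-degenerate law. The ensemble is invariant under $j\to j+1$, so Eq. (8) gives, at every rate,

$$
\overline{C_m}+\tfrac12\overline{K_{2m}}=\tfrac12 ,\tag{19}
$$

where the bar denotes the disorder average. Individual samples behave differently. We show in Appendix C that, as $s\to\infty$, the marker converges in distribution to

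$$
C_m=0\ \text{ or }\ 1,\quad\text{each with probability }\tfrac12 .\tag{20}
$$

Half-quantization then survives only on average. The mechanism is the domain formation familiar from random-field and random-bond chains [17].

## VI. Conclusion and outlook

We have shown that half-quantization at the critical point of the coupled wire model is exact at any driving rate, once the momentum transfer is taken into account. In the two-band regime, we have determined the Chern marker on every link of an arbitrary strip. The solution gives the critical edge profile and a corrected marker with exponentially small error. It also shows that defects and disorder can change the local response by an amount of order one.

Two limitations remain. The results of Sec. II hold at any lattice depth, but require uniform couplings over the distance an atom can travel. Those of Secs. III–V allow edges and arbitrary profiles, but have been derived from the full Hamiltonian only at weak coupling. The experiment of Ref. [3] lies between these two regimes. Extending the solution to that case, to disorder along $x$, and to interacting atoms are natural next steps.

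## Appendix A: Weak-coupling limit

The experimental Hamiltonian of Ref. [3] has the form $H_0+W+V$, with

$$
H_0=\sum_nE_n|n\rangle\langle n|,\qquad W=\sum_n|n-1\rangle\langle n|\otimes D+\text{h.c.}
$$

Here $D|m\rangle=u_m|m\rangle+r_m|m+1\rangle$, with $r_N=0$ and $\|D\|\le U$, and $V$ is the quadratic Zeeman term.

We start in $n=0$ and sweep the momentum $k(1+\xi)$ at constant force from $\xi=-\delta$ to $\delta\le1/2$. The rest of the Brillouin zone is crossed suddenly, which does not change the spin populations. The sweep lasts $t_0=4\delta sE_{\rm rec}/\pi$, and $E_n=E_{\rm rec}(1+\xi+2n)^2$.

Let $\mathcal P$ project on $n\in\{0,-1\}$. The gaps $E_1-E_0$ and $E_{-2}-E_{-1}$ equal $(8\pm4\xi)E_{\rm rec}\ge6E_{\rm rec}$. We define

$$
B=-\frac{|1\rangle\langle0|\otimes D^\dagger}{E_1-E_0}-\frac{|-2\rangle\langle-1|\otimes D}{E_{-2}-E_{-1}} .
$$

This operator satisfies $[H_0,B]=-(1-\mathcal P)W\mathcal P$, together with $\|B\|\le U/6E_{\rm rec}$ and $\int\|\dot B\|\,dt\le U/9E_{\rm rec}$.

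Let $\psi$ evolve in the range of $\mathcal P$ under $H_0+\mathcal PW\mathcal P$, which is Eq. (6) up to a scalar. Then

$$
(H_0+W+V-i\partial_t)(1+B)\psi=\big[WB-B\mathcal PW\mathcal P-i\dot B+V(1+B)\big]\psi .
$$

For $U\le E_{\rm rec}$, Duhamel's formula bounds the distance between $\psi$ and the exact solution by

$$
\frac U{2E_{\rm rec}}+t_0\Big(\frac{U^2}{2E_{\rm rec}}+2\|V\|\Big).
$$

Now let $U/E_{\rm rec}\to0$ at fixed $N$, $D/U$ and $U^2s$, with $\delta=(U/E_{\rm rec})^{1/2}$. We assume $\|V\|=O(U^2/E_{\rm rec})$, the order of the light shift that $V$ compensates. The bound is then $O(\delta)$. Meanwhile $Ut_0\propto1/\delta$ diverges, so the two-band sweep becomes complete. The markers of the full Hamiltonian therefore converge to Eq. (7).

## Appendix B: Slow-driving limit from zero modes

Define $\gamma^+_j=Z_{\ge j+1}/(a_jZ_{\ge j})$ and $\gamma^-_j=Z_{\le j-1}/(a_jZ_{\le j})$. The recursion for $Z$ becomes

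$$
1/\gamma_j^\pm=\mu a_j+\gamma^\pm_{j\pm1},
$$

and the odds for a dimer on bond $j$ are

$$
\frac{\rho_j}{1-\rho_j}=g_j^2\frac{Z_{\le j-1}Z_{\ge j+2}}{Z_{\le j}Z_{\ge j+1}}=\gamma_j^-\gamma_{j+1}^+ .
$$

These are Stieltjes continued fractions, whose small-$\mu$ behavior is a classical topic in the theory of strings [18]. We give a direct argument.

Let $a$ and $b$ be the averages towards $+\infty$ on the sublattice of $j$ and on the other one. The map $\gamma_{j+2}^+\mapsto\gamma_j^+$ is the Möbius transformation with matrix

$$
\begin{pmatrix}1&\mu a_{j+1}\\ \mu a_j&1+\mu^2a_ja_{j+1}\end{pmatrix}.
$$

Multiply $\lfloor x/\mu\rfloor$ successive matrices, grouped in blocks of about $\epsilon/\mu$ factors. As $\mu\to0$, the sums of $\mu a_i$ over the two sublattices of each block tend to $\epsilon a$ and $\epsilon b$. All entries are positive, so the higher-order terms in a block are $O(\epsilon^2)$. Letting $\epsilon\to0$, the product tends to

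$$
\exp\left[x\begin{pmatrix}0&b\\a&0\end{pmatrix}\right].
$$

This matrix maps $[0,\infty]$ onto the interval between $\sqrt{b/a}\,\tanh(x\sqrt{ab})$ and $\sqrt{b/a}\,\coth(x\sqrt{ab})$. Since $x$ is arbitrary, $\gamma_j^+\to\sqrt{b/a}$. The same argument applies to $\gamma_j^-$. For $j=2m$ the odds therefore tend to $\kappa$, and Eq. (10) gives $z\hat C_m\to\kappa/(1+\kappa)$ as $z\to0$.

Karamata's theorem states that, for $f\ge0$, the limit $z\hat f\to c$ implies $s^{-1}\int_0^sf\to c$ [19]. Hence the average of $C_m$ over $[s,(1+\epsilon)s]$ tends to $\kappa/(1+\kappa)$ for each $\epsilon>0$. By Eq. (11), $|s\,\partial_sC_m|\le1$, so $C_m(s)$ differs from this average by at most $\epsilon$. This proves Eq. (17).

## Appendix C: Zero–one law

With independent couplings, $\ln a_j$ is a centered random walk on each sublattice. It is recurrent, so $a_j$ is almost surely not summable and $h$ has no normalizable zero mode. By the spectral theorem and dominated convergence, $\overline{K_j}\to0$ as $s\to\infty$ and $\overline{\nu_j}\to0$ as $\mu\to0$. Equation (19) then gives $\overline{C_m}\to1/2$.

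Consider the $2n$ bonds $j,\dots,j+2n-1$. If none of the $2n-1$ sites between them is a monomer, dimers alternate throughout this window. Only two patterns remain. The conditional odds for a dimer on bond $j$ are $e^{S_n}Y$, with

$$
S_n=\sum_{i=0}^{n-1}\ln\frac{g_{j+2i}^2}{g_{j+2i+1}^2},\qquad Y=\frac{Z_{\le j-1}Z_{\ge j+2n}}{Z_{\le j}Z_{\ge j+2n+1}} .
$$

The factor $Y$ involves only couplings outside the window, so it is independent of $S_n$. For any $c>0$,

$$
\overline{\min(\rho_j,1-\rho_j)}\le2n\,\overline{\nu_j}+e^{-c}+\sup_x\Pr(|S_n-x|\le c).
$$

The first term vanishes as $\mu\to0$. The last vanishes as $n\to\infty$, by the central limit theorem. Taking $c\to\infty$ last shows that the left side tends to zero with $\mu$.

To return to real time, let $f$ be $w_j$ or $1-w_j$. Equation (11) gives $f(xs)\ge xf(s)$ for $x\le1$. At $z=1/s$ we therefore have

$$
z\hat f\ge f(s)\int_0^1xe^{-x}dx\ge\tfrac14f(s).
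$$

It follows that $\min(w_j,1-w_j)\le4\min(\rho_j,1-\rho_j)$ at $\mu=s^{-1/2}$. The marker thus concentrates on $\{0,1\}$. Since its mean tends to $1/2$, Eq. (20) follows.
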